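\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\xb}{\bar x}
\newcommand{\yb}{\bar y}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\proj}[1]{\langle #1\rangle}

\begin{document}

\title{Effective field theory for a scalar extension of the top quark sector
at all mass dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Effective field theory (EFT) interpretations of LHC data truncate an infinite
series, whose behaviour at loop level is usually judged from its first term.
In this paper, we consider a heavy scalar of mass $m_S$ coupled to the top
quark, whose effect on top pair production has so far been matched to the EFT
at dimension six. We give the one-loop matched prediction at every mass
dimension, in both partonic channels and with full dependence on the top mass
$m_t$, and display dimension eight explicitly. We then prove that the series
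for the top pair invariant mass distribution converges for
$m_{t\bar t}<m_S$, and that this range cannot be enlarged. In the limit
$m_t\to0$, we bound the truncation error at every order by an elementary
function of $m_{t\bar t}/m_S$. Finally, we find that in gluon fusion the
dimension six term vanishes with $m_t$ whereas the dimension eight term does
not. For asymptotically heavy scalars the dimension six description therefore
fails at energies of order $\sqrt{m_tm_S}$, up to logarithms, although the
series as a whole remains valid up to $m_S$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Precision measurements of top quark production are among the main indirect
probes of physics beyond the Standard Model (SM) at the LHC. They are commonly
interpreted in effective field theory (EFT), usually truncated at dimension
six (see Ref.~\cite{Brivio} for a review). To turn the resulting constraints
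into statements about a concrete model, one must know whether the EFT series
converges at the energies being probed, and how much is lost by truncating it.

There are two common ways of addressing this. One is to estimate the missing
terms without reference to a model, through power counting or nuisance
parameters~\cite{Contino,Assi}. The other is to compare the EFT with a
simplified model. For tree-level exchange this comparison can be made to all
orders, since the EFT is then the geometric expansion of a
propagator~\cite{Cohen,Allwicher}. The situation is less clear if the new
particle first enters at one loop. Its virtuality is then integrated to
infinity, the coefficients contain logarithms and threshold functions, and the
general theory of the large mass expansion~\cite{Smirnov} guarantees only an
asymptotic series.

A benchmark for the loop-level problem was provided by Englert, Galler and
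White~\cite{EGW}, who matched a heavy top-philic scalar to dimension six
operators, and found numerically that the one-loop EFT describes top pair
production well until the resonance begins to be resolved. The dimension six
matching of the top quark vertex in this model was subsequently analysed, for
an external photon, in Ref.~\cite{Buchalla}. Analytic one-loop results for
dimension six four-heavy-quark operators were given in Ref.~\cite{Degrande},
and related comparisons of models with the EFT can be found in
Refs.~\cite{Darme,Lessa}. The unexpanded one-loop correction is known from
studies of Higgs and light scalar exchange~\cite{Beenakker,KSU,Maltoni}. To
our knowledge, however, neither the terms beyond dimension six nor the
convergence of the series have been determined for this process.

In this paper, we do both. We first write the one-loop correction in a form in
which all diagrams share a single denominator, and obtain from it the matched
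prediction at arbitrary mass dimension. We will then prove that the series
converges whenever the partonic energy is below the scalar mass, and bound its
remainder. We will also see that convergence of the series does not imply that
its first term is a good approximation.

The paper is organised as follows. In Sec.~\ref{sec:model} we define the model
and derive its EFT expansion. In Sec.~\ref{sec:validity} we determine the
domain of convergence. Explicit error bounds and their consequences are
presented in Sec.~\ref{sec:errors}, and we conclude in
Sec.~\ref{sec:summary}. The one-loop amplitudes are derived in an appendix.

\section{The simplified model and its EFT expansion}
\label{sec:model}

Following Ref.~\cite{EGW}, we add to the SM a real scalar with
\begin{equation}
{\cal L}_{\rm BSM}=\tfrac12\partial_\mu S\,\partial^\mu S
-\tfrac12m_S^2S^2-c_S\,S\,\bar tt ,
\end{equation}
and abbreviate $m=m_t$, $M=m_S$ and $\kappa=c_S^2/16\pi^2$. We work to first
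order in $\kappa$ and lowest order in $\alpha_s$, renormalising the top quark
on shell. The width of $S$ does not enter at this order. We denote by
$\delta_{q\bar q}$ and $\delta_{gg}$ the relative corrections to the
unpolarised partonic differential cross sections, at energy
$\sqrt s=m_{t\bar t}>2m$ and scattering angle $\theta$, and define
\begin{equation}
\beta^2=1-\frac{4m^2}{s},\qquad
\tau_{1,2}=\frac s2(1\mp\beta\cos\theta),\qquad
p_T^2=\frac{\tau_1\tau_2}{s}-m^2 .
\end{equation}

Let $\xb=1-x$ be the Feynman parameter of the scalar, and $xy_0,xy_1,xy_2$
those of the top propagators, with $y_0+y_1+y_2=1$. Every diagram in which $S$
is emitted and reabsorbed by the top line involves the denominator
\begin{equation}
\Delta=\xb M^2+x^2W+x\xb\,T,\qquad W=m^2-y_0y_2s-i0,\qquad T=y_1\tau ,
\label{Delta}
\end{equation}
where $\tau$ is $\tau_1$ or $\tau_2$. We also write $P^2=W-T$ and $\yb=1-y$.
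Four integration symbols will be used, each of which includes
$\int_0^1\dd x$. The symbol $\int_\Box$ contains $\int\dd y_0\,\dd y_2$ over
the simplex. The symbols $\int_s$ and $\int_t$ contain $\int_0^1\dd y$ along
the edges $(y_0,y_1,y_2)=(y,0,\yb)$ and $(0,y,\yb)$ respectively. Finally,
$\int_m$ is evaluated at $W=m^2$, $T=0$.

As shown in appendix~\ref{sec:app}, the quark channel is given by the
corrections to the Dirac and Pauli form factors,
\begin{gather}
\delta_{q\bar q}=2\,\re\!\left[F_1+\frac{2F_2}{2-\beta^2\sin^2\theta}\right],
\nonumber\\
\frac{F_1}{\kappa}=\int_s\frac{sx^3y^2+m^2x(2-x)^2}{\Delta}
-\int_m\frac{m^2x(2-x)^2}{\Delta},\qquad
\frac{F_2}{\kappa}=2m^2\int_s\frac{x^2(2-x)}{\Delta}.
\label{F12}
\end{gather}
In the gluon channel one has
\begin{gather}
\delta_{gg}=\frac{2\kappa}{\cal B}\,
\re\big[w_1X(\tau_1)+w_2X(\tau_2)+X_S\big],\qquad
X(\tau)=2m^2\tau_1\tau_2\,\phi+\tau\,(p_T^2Y+m^2U),
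\label{dgg}\\
{\cal B}=p_T^2(s-2p_T^2)+m^2(s-2m^2),\qquad
w_1=1-w_2=\frac{\tau_2(8\tau_2-\tau_1)}{2(4s^2-9\tau_1\tau_2)},\nonumber
\end{gather}
where the Born factor obeys ${\cal B}\ge\tau_1\tau_2/2>0$. The functions
$\phi$, $Y$ and $U$ describe a dipole term and the remaining contributions of
gluons with opposite and equal helicities:
\begin{align}
\phi={}&\int_t\frac{x^2(2-x)}{\Delta},\label{phi}\\
Y={}&\int_\Box\frac{x^2\xb}{\Delta^2}
\Big\{sx^2\big[(s-2p_T^2)y_0^2+(\tau-p_T^2)y_1\big]
+m^2(2-x)\big[s(2+x)-2p_T^2(2-x)\big]\Big\}\nonumber\\
&-m^2(s-2p_T^2)\int_t\frac{x^2\xb(2-x)^2\yb}{\Delta^2},\label{Y}\\
U={}&2m^2\int_\Box x^2\left[\frac{x^2P^2+2s-4m^2}{\Delta^2}
-\frac2\Delta\right]
-2m^2(s-2m^2)\int_t\frac{x^2\xb^2(2-x)\yb}{\Delta^2}
+m^2\int_m\frac{x^2(2-x)}{\Delta}\nonumber\\
&+\int_t\frac{x\xb\big[\tau(2x+xy-1)-s(3-2x+2xy)+2m^2(5-3x)\big]
+m^2x^3}{\Delta}.\label{U}
\end{align}
The last term of eq.~\eqref{dgg} is the well-known interference with
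$gg\to S\to t\bar t$~\cite{Dicus}, which in our normalisation reads
(cf.\ eq.~(II.16) of Ref.~\cite{KSU})
\begin{equation}
X_S=\frac{3m^2s^2\beta^2\tau_1\tau_2}{4s^2-9\tau_1\tau_2}\,
\frac{2+\beta^2sJ}{M^2-s}.
\label{XS}
\end{equation}
Here and below we use the triangle and bubble functions
\begin{equation}
J=\int\frac{\dd y_0\,\dd y_2}{W}=-\frac{\ell^2}{2s},\qquad
G=\int_0^1\dd y\,\ln\frac{m^2-y\yb s-i0}{m^2}=\beta\ell-2,\qquad
\ell=\ln\frac{1+\beta}{1-\beta}-i\pi .
\end{equation}

We now turn to the EFT. Integrating out $S$ at tree level gives the tower of
four top operators
$\frac12c_S^2\sum_j(\bar tt)(-\Box)^j(\bar tt)/M^{2j+2}$. These enter top pair
production through loops, together with operators that are themselves
generated at one loop. The matched EFT with operators up to dimension $2N+4$
reproduces the large mass expansion up to order $M^{-2N}$~\cite{Smirnov}, where
powers of $m$ are counted as part of an operator. The division of each order
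into EFT loops and contact terms depends on the basis and scheme. We will
give their sum $\delta^{(2N+4)}$, which does not.

The expansion of $X_S$ is geometric. All other terms are combinations of
\begin{equation}
I_k^{ab}=\int_0^1\dd x\,\frac{x^a\xb^{\,b}}{\Delta^k},\qquad k=1,2,
\end{equation}
with integers $a,b\ge0$, and $a\ge2$ if $k=2$. Put $q=b-k+1$ and take first
$W>0$. We expand in $T$, separate $\xb M^2$ from $x^2W$ by a Mellin--Barnes
integral~\cite{Boos}, and integrate over $x$, obtaining
\begin{equation}
I_k^{ab}=\sum_{i\ge0}\frac{(-T)^i}{i!}\int\frac{\dd\sigma}{2\pi\sqrt{-1}}\,
\frac{\Gamma(-\sigma)\Gamma(q-\sigma)\Gamma(k+i+\sigma)\Gamma(a+i+2\sigma+1)}
{\Gamma(a+i+q+\sigma+1)}\,\frac{W^\sigma}{M^{2(k+i+\sigma)}} .
\end{equation}
The contour passes just to the left of $\sigma=\min(0,q)$. The poles to its
right lie at integers $\sigma=j$, and are double for $j\ge\max(0,q)$. Their
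residues give, with $n=i+j$ and harmonic numbers $H_j$,
\begin{gather}
I_k^{ab}=\frac{\delta_{q,-1}}{W(M^2+T)}+\sum_{i,j\ge0}
\frac{(-T)^iW^j}{M^{2(k+n)}}\,
\frac{(k+n-1)!\,(a+n+j)!}{i!\,j!\,(a+n+q)!}\;c_{ij},
\label{master}\\
c_{ij}=\begin{cases}(-1)^j(q-j-1)!\,,&j<q,\\[1ex]
\dfrac{(-1)^q}{(j-q)!}\left[\ln\dfrac{M^2}{W}+H_j+H_{j-q}+H_{a+n+q}
-H_{k+n-1}-2H_{a+n+j}\right],&j\ge q.\end{cases}\nonumber
\end{gather}
So far this is an asymptotic series. In Sec.~\ref{sec:validity} we show that
$I_k^{ab}$ has a convergent expansion of the same form, whose coefficients are
analytic in $W$ and $T$. The two must coincide, so that eq.~\eqref{master} also
holds for $W<0$.

The remaining integrals over $y_i$ generate no new functions. For
$\mu=y_0^{c}y_2^{d}$ and a function $f(W)$, the divergence theorem gives
\begin{equation}
(c-d)\int\dd^2y\,\mu f=\int_0^1\dd y\,(y-\yb)\,\mu f,\qquad
\int\dd^2y\,\big[2f+2(W-m^2)f'\big]=\int_0^1\dd y\,f,
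\label{stokes}
\end{equation}
with the right-hand sides evaluated on $y_1=0$. The first relation removes all
monomials with $c\ne d$. Those with $c=d$ are polynomials in $W$, and the
second relation, applied to $f=W^j\ln W$, lowers $j$ until $J$ is reached. The
edge integrals reduce to $G$ upon integrating by parts. Thus
eqs.~\eqref{F12}--\eqref{stokes} express the EFT prediction at any mass
dimension as a combination of $1$, $L=\ln(M^2/m^2)$, $G$ and $J$, with
rational coefficients in $s$, $\tau$ and $m^2$.

At dimension six, the coefficients of $M^{-2}$ are
\begin{gather}
F_1^{(6)}=\frac\kappa3\Big[s\big(L-\tfrac53\big)-(s+2m^2)G\Big],\qquad
F_2^{(6)}=2\kappa m^2\big(L-\tfrac76-G\big),\qquad
\phi^{(6)}=L-\tfrac76,\qquad Y^{(6)}=0,\nonumber\\
U^{(6)}=\frac\tau3-\frac{7s}6
+2m^2\left[1+\Big(1-\frac{2\tau}s\Big)G+(2s-2m^2-\tau)J\right].
\label{dim6}
\end{gather}
The term $sL$ in $F_1^{(6)}$ requires the operator
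$(\bar t\gamma^\mu T^at)D^\nu G^a_{\mu\nu}$, in addition to the four top and
dipole operators of Ref.~\cite{EGW}. Its electromagnetic analogue appears in
Ref.~\cite{Buchalla}.

At dimension eight, the coefficients of $M^{-4}$ in the gluon channel are
\begin{align}
\phi^{(8)}={}&m^2\big(3L-\tfrac{13}4\big)
-\tfrac\tau2\big(L-\tfrac{31}{12}\big),\nonumber\\
Y^{(8)}={}&\tfrac{s}{12}(s+2\tau-4p_T^2)\big(L-\tfrac{37}{12}\big)
-\tfrac s4(s-2p_T^2)(K_0-K_1)-s(\tau-p_T^2)K_1\nonumber\\
&+m^2\big[s\big(L-\tfrac{31}{12}\big)-(3s-2p_T^2)K_0\big],\label{dim8}\\
U^{(8)}={}&\tfrac5{12}s\tau-\tfrac16\tau^2-\tfrac43m^2\tau
-m^2s\big(L-\tfrac83\big)\nonumber\\
&+2m^2\big[\tau^2J_2-2\tau(s-2m^2)J_1+(4s-2m^2)K_0-6\tau K_1
-\tfrac12s\beta^2G\big].\nonumber
\end{align}
The moments $J_j=\int\dd^2y\,y_1^j/W$ and
$K_j=\int\dd^2y\,y_1^j\ln(W/m^2)$ follow from eq.~\eqref{stokes}:
\begin{equation}
J_1=J+\frac{2G}s,\quad J_2=J+\frac{3G+2m^2J-1}{s},\quad
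K_0=\frac{G+2m^2J-1}2,\quad K_1=K_0-\frac{\beta^2G}3+\frac29 .
\end{equation}
In the quark channel, with $W=m^2-y\yb s-i0$ and $L_W=\ln(M^2/W)$,
\begin{align}
F_1^{(8)}&=\kappa\int_0^1\dd y\,W\Big[sy^2\big(5L_W-\tfrac{89}{12}\big)
+m^2\big(L_W-\tfrac1{12}\big)\Big]-\kappa m^4\big(L-\tfrac1{12}\big),
\nonumber\\
F_2^{(8)}&=2\kappa m^2\int_0^1\dd y\,W\big(3L_W-\tfrac{13}4\big).
\end{align}
As a check, $U^{(6)}$ and $U^{(8)}$ vanish as $s\to0$ at fixed $\tau$. This
must happen, because the colour charge of the top quark, which fixes the
residue of the $s$-channel gluon pole, is not renormalised.

\section{Validity of the EFT at all mass dimensions}
\label{sec:validity}

In this section we establish our main result. \emph{For $4m^2<s<M^2$, the EFT
series converges to the full one-loop correction in both channels, and}
\begin{equation}
\Big|\delta-\sum_{j=1}^{N}\delta^{(2j+4)}\Big|
\le\kappa\,C\,(1+L)\,\frac{(s/M^2)^{N+1}}{1-s/M^2},
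\label{main}
\end{equation}
\emph{where $C$ depends on $s/m^2$, but not on $N$, $M$ or $\theta$. For
$s\ge M^2$ the series for $\delta_{gg}$ diverges, except at the single energy
at which the real part of the residue in eq.~\eqref{XS} vanishes.} The proof
has three steps. We locate the singularities of $I_k^{ab}$ in the complex
$M^2$ plane, bound their positions using the kinematics, and then integrate
over the $y_i$.

Fix $W$ and $T$, and define
\begin{equation}
\mu_\pm=\big(\sqrt W\pm\sqrt{P^2}\,\big)^2,\qquad
R=\max|\mu_\pm|\ \ge\ |W|+|P^2|,
\end{equation}
where the inequality is the parallelogram law. The two roots of
\begin{equation}
\zeta^2-(M^2-W-P^2)\,\zeta+WP^2=0
\end{equation}
have equal modulus only if $M^2$ lies on the segment joining $\mu_\pm$. For
$|M^2|>R$ we let $\zeta$ be the larger root. Then $\zeta/M^2$ is a
non-vanishing analytic function of $z=1/M^2$ in the disc $|z|<1/R$. With
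$\omega=W/\zeta$, the denominator factorises:
\begin{equation}
\Delta=(\xb+\omega)(\zeta+\xb P^2),\qquad M^2=(1+\omega)(\zeta+P^2).
\label{factor}
\end{equation}
The second factor of $\Delta$ has no zero for $0\le\xb\le1$. Indeed, suppose
that $\zeta=-\xb P^2$. Since $\zeta$ is the larger root,
$|\zeta|^2\ge|WP^2|$, and hence $|W|\le\xb^2|P^2|$. Equation~\eqref{factor}
would then give
\begin{equation}
|M^2|=(1-\xb)\,\big|P^2-W/\xb\big|\le(1-\xb^2)|P^2|\le R,
\end{equation}
contrary to assumption.

Now write the integrand of $I_k^{ab}$ as $g(\xb)/(\xb+\omega)^k$, where
$g=x^a\xb^{\,b}/(\zeta+\xb P^2)^k$. Subtract from $g$ the first $k$ terms of
its Taylor series about $\xb=-\omega$. These Taylor coefficients, and the
remainder divided by $(\xb+\omega)^k$, are polynomials in $\xb$, $\omega$,
$P^2$, $1/(\zeta+\xb P^2)$ and $1/(\zeta-\omega P^2)$. The last denominator is
the difference of the two roots, so all of these quantities are analytic in the
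disc. The subtracted terms multiply
\begin{equation}
\int_0^1\frac{\dd\xb}{\xb+\omega}=\ln\frac{M^2}W
-\int_0^1\frac{P^2\,\dd\xb}{\zeta+\xb P^2},\qquad
\int_0^1\frac{\dd\xb}{(\xb+\omega)^2}=\frac{\zeta(\zeta+P^2)}{WM^2}.
\end{equation}
The pole at $W=0$ in the second integral is cancelled by
$g(-\omega)\propto\omega^b$, unless $b=0$, in which case its residue is
$1/(M^2+T)$. We conclude that
\begin{equation}
I_k^{ab}=A(z)+B(z)\ln\frac{M^2}{W}+\frac{\delta_{q,-1}}{W(M^2+T)},
\label{AB}
\end{equation}
where $A$ and $B$ are analytic for $|z|<1/R$, vanish at $z=0$, and depend
analytically on $W$ and $T$.

We next show that $R<s$ throughout the simplex. There are three cases.
\begin{enumerate}
\item[(i)] If $P^2\ge0$, then $0\le P^2\le W\le m^2$, so that
$R\le4m^2<s$.
\item[(ii)] If $P^2<0<W$, then $R=W-P^2=T\le s(1+\beta)/2<s$.
\item[(iii)] If $W\le0$, we use $-W<y_0y_2s$, $T\le y_1s$ and
$y_0y_2\le(1-y_1)^2/4$ to find
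\begin{equation}
\sqrt R=\sqrt{-W}+\sqrt{T-W}
<\sqrt s\left[\sqrt{y_0y_2}+\sqrt{y_0y_2+y_1}\right]
\le\sqrt s\left[\frac{1-y_1}2+\frac{1+y_1}2\right]=\sqrt s .
\end{equation}
\end{enumerate}
Since $R$ is continuous, and the $y_i$ and $\theta$ range over a compact set,
its maximum $R_*$ is strictly smaller than $s$.

It remains to integrate over the $y_i$. On every circle $|z|=1/\rho$ with
$\rho>R_*$, the functions $A$ and $B$ are bounded uniformly in $y_i$ and
$\theta$, and $\ln W$ is absolutely integrable. In the last term of
eq.~\eqref{AB} we first integrate $1/W$ at fixed $y_1$. The result is an
integrable function of $y_1$, whose only singularity is an inverse square root
at $(1-y_1)^2=4m^2/s$. It multiplies $1/(M^2+y_1\tau)$, which is analytic in
the disc because $T\le R$. Hence $\delta_{q\bar q}$, and $\delta_{gg}$ without
$X_S$, are real parts of expressions of the form
\begin{equation}
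\kappa\big[{\cal A}_0(z)+{\cal A}_1(z)L\big],
\end{equation}
with ${\cal A}_{0,1}$ analytic for $|z|<1/R_*$, uniformly in $\theta$.
Cauchy's estimate on the circle $|z|=1/s$, together with the geometric series
for $X_S$, gives eq.~\eqref{main}.

For the converse, note that the Taylor coefficients of ${\cal A}_{0,1}$ are
${\cal O}(\rho^N)$ for some $\rho<s$, whereas those of $X_S$ grow like $s^N$.
For $s\ge M^2$ the terms of the series therefore do not tend to zero, provided
that
\begin{equation}
\re(2+\beta^2sJ)=2-\tfrac12\beta^2\big[(\re\ell)^2-\pi^2\big]\ne0 .
\end{equation}
This quantity is at least $2$ until $\re\ell=\pi$, and decreases monotonically
thereafter. It vanishes only once, at $\sqrt s\simeq6.8\,m$. This completes the
proof.

Since eq.~\eqref{main} is uniform in $\theta$, it survives integration with
arbitrary cuts and with the parton luminosities. The residue of $X_S$ has the
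same sign at all angles, so the divergence survives as well. The EFT series for
the hadronic $m_{t\bar t}$ distribution thus converges precisely for
$m_{t\bar t}<M$, apart from the isolated energy just identified.

The quark channel does slightly better. There $T=0$ and $R=4|W|$, so that the
series converges for
\begin{equation}
M^2>\max(4m^2,\,s-4m^2).
\end{equation}
This radius is also exact. By eq.~\eqref{master}, the coefficient of $L$ in
$F_2$ is
\begin{equation}
6\kappa m^2\sum_{n\ge0}\frac{(2n+2)!}{n!\,(n+3)!}\,
\frac1{M^{2n+2}}\int_0^1\dd y\,W^n ,
\end{equation}
and the $n$-th root of the coefficient tends to $4\max|W|$ along even $n$.

\section{Truncation errors and LHC implications}
\label{sec:errors}

Equation~\eqref{main} fixes the rate of convergence, but leaves its constant
implicit. Fully explicit bounds can be obtained in the limit $m\to0$, at fixed
$r=s/M^2<1$ and $0<\theta<\pi$. This limit commutes with the expansion, since
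$R\le s$ continues to hold at $m=0$. The terms that carry an explicit factor of
$m^2$ drop out, because the integrals multiplying them grow at most like
$\ln^2m$. We write $L_s=\ln(1/r)>0$ and $\hat\tau=\tau/s$.

At $m=0$, the integrals over $y_i$ in eq.~\eqref{master} are Euler integrals
and their derivatives. In the quark channel they give
\begin{equation}
\delta_{q\bar q}=2\kappa\sum_{n\ge0}\frac{(-1)^nr^{n+1}}{n+3}
\left(L_s+\frac1{n+3}\right).
\end{equation}
The terms alternate and decrease in size, so that truncation at dimension
$2N+4$ leaves an error
\begin{equation}
|{\cal E}_{q\bar q}^{(N)}|\le\frac{2\kappa}{N+3}
\left(L_s+\frac1{N+3}\right)r^{N+1}.
\label{boundqq}
\end{equation}
In the gluon channel only the first term of $Y$ survives. With
$\xi=\tau^2/(\tau_1^2+\tau_2^2)$ and $n=i+j$, we find
\begin{gather}
\re\frac{X}{\cal B}=s\tau\,\re\!\int_\Box\frac{x^4\xb\,(y_0^2+\xi y_1)}{\Delta^2}
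=\hat\tau r^2\sum_{i,j\ge0}(-r)^n\hat\tau^i\,
\frac{\alpha_{ij}(L_s+H_{n+4}-H_{n+1})-\gamma_{ij}}{(n+2)(n+3)(n+4)},
\label{massless}\\
\alpha_{ij}=(j+1)(j+2)+\xi(i+1)(i+2j+4),\qquad
\gamma_{ij}=2j+3+2\xi(i+1).\nonumber
\end{gather}
To bound the remainder, we use
$\frac12\int_0^1\dd v\,v^{n+1}(1-v)^2=1/[(n+2)(n+3)(n+4)]$. Inserting $-\ln v$
into this integral multiplies it by $H_{n+4}-H_{n+1}$. With
$d_1=1+vr\hat\tau$ and $d_2=1+vr$, the double sum in eq.~\eqref{massless} is
therefore
\begin{equation}
\frac12\int_0^1\dd v\,v(1-v)^2\left[(L_s-\ln v)
\left(\frac2{d_1d_2^3}+\frac{2\xi}{d_1^3d_2}+\frac{2\xi}{d_1^2d_2^2}\right)
-\left(\frac{2}{d_1d_2^2}+\frac1{d_1d_2}+\frac{2\xi}{d_1^2d_2}\right)\right].
\end{equation}
Both large round brackets are completely monotone in $r$, i.e.\ their
derivatives alternate in sign. By Taylor's theorem, the remainder of each has
the sign of its first omitted term, and is no larger than that term. The two
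remainders have the same sign, so their difference is bounded by the larger of
them. Since $\hat\tau,\xi\le1$, we may use
\begin{equation}
\sum_{i+j=n}\alpha_{ij}\le(n+1)(n+2)(n+3),\qquad
\sum_{i+j=n}\gamma_{ij}\le(n+1)(2n+5),\qquad
H_{n+4}-H_{n+1}\le\frac3{n+2}.
\end{equation}
Omitting all terms of order $n$ and higher thus changes
eq.~\eqref{massless} by at most
$\hat\tau r^{n+2}\,\frac{n+1}{n+4}\,(L_s+\frac3{n+2})$.

Finally, let $\chi=\hat\tau_1\hat\tau_2\le1/4$. If both colour weights are
non-negative, then
$\sum_i|w_i|\hat\tau_i=7\chi/[2(4-9\chi)]\le1/2$. Otherwise $\chi<8/81$, and
the sum is at most $9\chi/[2(4-9\chi)]\le1/7$. Setting $n=N-1$, we obtain
\begin{equation}
|{\cal E}_{gg}^{(N)}|\le\kappa\,\frac{N}{N+3}
\left(L_s+\frac3{N+1}\right)r^{N+1},\qquad N\ge1,
\label{boundgg}
\end{equation}
at every scattering angle. For example, take $c_S=1$ and $m_{t\bar t}=M/2$.
Equations~\eqref{boundqq} and~\eqref{boundgg} then limit the error in either
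channel to $4\times10^{-4}$ of the SM cross section at dimension six, and to
$10^{-4}$ at dimension eight.

An error that is small compared with the SM need not be small compared with the
signal. In gluon fusion the entire dimension six term is proportional to
$m^2$, as can be seen from eqs.~\eqref{dgg}, \eqref{XS} and~\eqref{dim6}. The
reason is familiar from helicity selection rules~\cite{Azatov}: for $m=0$ the
Born amplitude requires opposite gluon helicities, and this configuration is
first corrected at dimension eight. The $n=0$ term of eq.~\eqref{massless}
gives
\begin{equation}
\delta_{gg}^{(8)}\Big|_{m=0}=\kappa r^2\,
\frac{\chi\left[(5+8\chi)L_s+\frac{56}3\chi-\frac{49}{12}\right]}
{12(4-9\chi)(1-2\chi)} .
\end{equation}
For central production with $s\gg m^2$, the leading terms at the two orders
are
\begin{equation}
\delta_{gg}^{(6)}\simeq\kappa\,\frac{m^2}{M^2}
\left[8L-\frac{24}7\Big(\ln^2\frac s{m^2}-\pi^2\Big)-\frac{76}{21}\right],
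\qquad
\delta_{gg}^{(8)}\simeq\frac\kappa6\,\frac{s^2}{M^4}
\Big(L_s+\frac1{12}\Big).
\label{central}
\end{equation}
Up to logarithms, they become comparable at $s\sim mM$. To make this precise,
fix any $r\le1/4$ and send $M\to\infty$. Then $\delta_{gg}^{(6)}\to0$, whereas
the full correction has a strictly positive limit. The latter follows from
eq.~\eqref{boundgg} with $N=2$, because
$\frac25(L_s+1)\,r<\frac16(L_s+\frac1{12})$ in this range. The dimension six
EFT therefore captures a vanishing fraction of the gluon fusion signal, so its
range of validity cannot be a fixed fraction of $M$.

For the masses considered in Ref.~\cite{EGW}, the double logarithm in
eq.~\eqref{central} is large and the top mass must be retained. Take
$M=5$~TeV, $\sqrt s=2.5$~TeV, $\theta=\pi/2$ and $m=173$~GeV. Inserting these
values into eqs.~\eqref{XS}, \eqref{dim6} and~\eqref{dim8} gives
$\delta_{gg}^{(6)}\simeq-0.014\,\kappa$. At dimension eight, $Y$ contributes
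about $+0.017\,\kappa$ and $X_S$ about $-0.014\,\kappa$, and the total is only
$+0.002\,\kappa$. This is consistent with the agreement reported in
Ref.~\cite{EGW}. At this point, however, the agreement results from a
cancellation between terms that are each as large as the dimension six
prediction. As they scale differently with $m/M$, the cancellation does not
persist for much heavier scalars.

\section{Summary and Conclusions}
\label{sec:summary}

Loop-induced effects of top-philic particles are an important test case for EFT
methods at the LHC. In this work we have extended the one-loop matching of a
heavy scalar in top pair production from dimension six to arbitrary mass
dimension, keeping the top mass throughout. We have proved that the resulting
series for the invariant mass distribution converges up to the scalar mass.
This replaces a validity range found numerically for the first term by an
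exact one for the whole series. In the massless limit,
eqs.~\eqref{boundqq} and~\eqref{boundgg} bound the error of any truncation.

In gluon fusion, the leading term of the series is suppressed by the top mass.
Interpretations of high invariant mass data in terms of very heavy top-philic
scalars should therefore include the dimension eight terms of
eq.~\eqref{dim8}, even at energies well below the resonance.

Our results hold at first order in $c_S^2$ and lowest order in $\alpha_s$. They
do not address four top production, or the strongly coupled regime into which
the projected limits of Ref.~\cite{EGW} extend. We have also not evaluated the
constant in eq.~\eqref{main} at finite top mass, where the remainder is instead
available from the exact expressions~\eqref{F12}--\eqref{XS}.

\appendix

\section{Notes on the one-loop amplitudes}
\label{sec:app}

We absorb $g_s$ into the gluon field $A$. Apart from the closed top loop that
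gives $X_S$, and a tadpole that is absorbed into $m$, the scalar changes the
Dirac operator $\slashed p+\slashed A-m$ by
\begin{equation}
\kappa\int\frac{\dd^4l}{i\pi^2}\,
\frac1{\slashed p-\slashed l+\slashed A-m}\,\frac1{D_S},\qquad D_S=l^2-M^2 .
\label{dirac}
\end{equation}
We regulate $1/D_S$ by a Pauli--Villars subtraction at a large mass $M_0$,
which preserves gauge invariance and allows us to work in four dimensions.
Logarithms then appear as $\lambda=\ln[\Delta/(\xb M_0^2)]$. We denote the
values of $\lambda$ at the ends $y=0,1$ of the edge $t$ by $\lambda_{0,1}$.
Integration by parts gives
\begin{equation}
\int_0^1\dd x\,(1-2x)\lambda=-\int_0^1\dd x\,
\frac{x^2(2-x)W+x\xb^2T}{\Delta},\qquad
\lambda_0+\lambda_1-2\int_0^1\dd y\,\lambda
=\int_0^1\dd y\,\frac{(2y-1)x\xb\tau}{\Delta},
\label{logs}
\end{equation}
where the second relation holds on the edge $t$.

Consider the colour ordering with momenta $p_0=-p_{\bar t}$, $p_1=p_0+k_1$ and
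$p_2=p_1+k_2=p_t$ along the top line, so that $p_1^2=m^2-\tau$ with
$\tau=\tau_1$. Let $D_i=(p_i-l)^2-m^2$. Combining denominators and shifting
$l$ by $xP$, where $P=\sum y_ip_i$, leads to eq.~\eqref{Delta}. In units of
$\kappa$, the terms of eq.~\eqref{dirac} with no gluon and with one gluon are
\begin{equation}
-\int_0^1\dd x\,(\xb\slashed p_1+m)\lambda_1,\qquad
\int\dd x\,\dd y\;x\left[\frac{(\slashed p_j-x\slashed P+m)\,\slashed\epsilon\,
(\slashed p_i-x\slashed P+m)}\Delta-\lambda\slashed\epsilon\right].
\label{sv}
\end{equation}
On-shell renormalisation subtracts the mass shift, together with
$Z(\slashed p+\slashed A-m)$, where
\begin{equation}
Z=\int_m\left[\frac{2m^2x\xb(2-x)}\Delta-\xb\lambda\right]
=\int_mx\left[\frac{m^2(2-x)^2}\Delta-\lambda\right].
\end{equation}
Between on-shell spinors, the numerator of the vertex becomes
$(4m^2-x^2W)\slashed\epsilon-2mx(2-x)P\cdot\epsilon$. The Gordon identity then
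gives $F_2$ as in eq.~\eqref{F12}, and
$F_1/\kappa=\int_sx[(m^2(2-x)^2+x^2y\yb s)/\Delta-\lambda]-Z$. Integrating the
logarithm by parts in $y$ yields the form quoted in the text.

For gluon fusion we take $\epsilon_i\cdot k_j=0$, and leave the external
spinors implicit. With ${\cal S}=(\slashed p_1-m)^{-1}$ and
$k_\pm=k_1\pm k_2$, the colour-ordered Born amplitude is
\begin{equation}
-\slashed\epsilon_2{\cal S}\slashed\epsilon_1
+(\epsilon_1\cdot\epsilon_2)\,\slashed k_-/s .
\end{equation}
Using eq.~\eqref{sv} and the Dirac equation, the renormalised self-energy and
the two $t$-channel vertex corrections sum to
\begin{equation}
{\cal M}_t=-h\,\slashed\epsilon_2{\cal S}\slashed\epsilon_1
-m\phi\,(\slashed\epsilon_2{\cal S}\slashed k_1\slashed\epsilon_1
+\slashed k_2\slashed\epsilon_2{\cal S}\slashed\epsilon_1)
-m\phi_3\,\slashed\epsilon_2\slashed\epsilon_1
-\phi_4\,(\slashed\epsilon_2\slashed k_1\slashed\epsilon_1
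+\slashed k_2\slashed\epsilon_2\slashed\epsilon_1).
\label{Mt}
\end{equation}
Here $\phi_3=\int_tx\xb(2-x)/\Delta$, $\phi_4=\int_tx^2\xb y/\Delta$, and
\begin{align}
h&=2\int_tx\left[\frac{m^2(2-x)^2}\Delta-\lambda\right]
+\int_0^1\dd x\,\xb\lambda_1-2m^2\phi_3-Z\nonumber\\
&=2m^2\big(\phi_3-\phi_3|_{\tau=0}\big)-\tau\int_t\frac{x\xb^2}\Delta
=-\tau\int_t\left[\frac{x\xb^2}\Delta
+\frac{2m^2x^2\xb^2(2-x)\yb}{\Delta^2}\right],
\label{h}
\end{align}
where the second line follows from eq.~\eqref{logs} and an integration by parts
in $y$. The box diagram has denominator $D_0D_1D_2D_S$ and numerator
\begin{equation}
(2m-\slashed l)\,\slashed\epsilon_2\,(\slashed p_1-\slashed l+m)\,
\slashed\epsilon_1\,(2m-\slashed l).
\end{equation}

\emph{Opposite helicities.} Here $\epsilon_1=\epsilon_2=e$ with $e^2=0$. The
product $e_p=e\cdot p_i$ is the same for all $i$, and $|e_p|^2=p_T^2/2$. The
$s$-channel gluon and the last two terms of eq.~\eqref{Mt} drop out, and the
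Born amplitude is $(2e_p/\tau)\,\slashed e$. The box numerator reduces to
$2(e_p-e\cdot l)(2m-\slashed l)\slashed e(2m-\slashed l)$. The one-loop
amplitude is then $2\kappa e_p/\tau$ times
\begin{equation}
h\slashed e+2m\phi\,(m\slashed e-e_p)+\tau\int_\Box x^2\xb\left[
\frac{\slashed e}\Delta+\frac{(4m^2-x^2P^2)\slashed e-2mx(2-x)e_p
+2x^2y_1e_p\slashed k_1}{\Delta^2}\right].
\label{pm}
\end{equation}
The terms in $1/\Delta$ from $h$ and the box combine by virtue of
\begin{equation}
\int_\Box\frac{x^2\xb}\Delta=\int_t\frac{x^2\xb\yb}\Delta
+\frac s2\int_\Box\frac{x^4\xb(y_0-y_2)^2}{\Delta^2},\qquad
\int_t\frac{x\xb(x\yb-\xb)}\Delta=-m^2\int_t\frac{x^3\xb(2-x)\yb}{\Delta^2}.
\end{equation}
These follow by integrating by parts in $y_0$ at fixed $y_1$, and in $x$ at
fixed $xy$, respectively. Let $\nu=s/2-\tau$. Up to a common factor, the
spin-summed interference with the Born amplitude makes the replacements
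\begin{equation}
\slashed e\to p_T^2(s-2p_T^2),\qquad e_p\to-2mp_T^4,\qquad
e_p\slashed k_1\to-\nu p_T^4 .
\end{equation}
The Born amplitude thus gives the first term of ${\cal B}$, and
eq.~\eqref{pm} contributes $2m^2sp_T^2\phi+\tau p_T^2Y$ to $X$.

\emph{Equal helicities.} Here $\epsilon_1=e$ and $\epsilon_2=e^*$. For any
vector $v$, with projection $v_\parallel$ on the plane of $k_1$ and $k_2$,
\begin{equation}
\slashed e^*(\slashed v+m)\slashed e=(\slashed v_\parallel-m)\,\Pi,\qquad
\Pi=1+\eta\gamma_5\slashed k_-\slashed k_+/s ,
\end{equation}
where $\eta=\pm1$ labels the helicity. Since $p_{1\parallel}=\tau k_-/s$, the
Born amplitude reduces on shell to $-(m/\tau)(1+\eta\gamma_5)$. In the same
normalisation as before, a structure $\Gamma$ contributes $m\tau\proj\Gamma$
to the interference, where
\begin{gather}
\proj\Gamma=\tfrac14{\rm Tr}\big[(\slashed p_2+m)\,\Gamma\,(\slashed p_0+m)
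(1-\eta\gamma_5)\big],\nonumber\\
\proj\Pi=2m^2-\tau_2,\qquad\proj{\slashed k_-\Pi}=2m\tau_2,\qquad
\proj{\slashed k_-\slashed k_+\Pi}=-s\tau_2,\qquad\proj{\slashed k_-}=2m\nu .
\end{gather}
The Born amplitude gives the second term of ${\cal B}$, and eq.~\eqref{Mt}
gives
\begin{equation}
\frac{\proj{{\cal M}_t}}m=h\left[\frac{s-2m^2}\tau+\frac{2\nu}s\right]
+\frac{2m^2s}\tau\phi+(2m^2-\tau_2)\phi_3-2\tau_2\phi_4 .
\label{pp1}
\end{equation}
We put the $s$-channel vertex correction over the denominator of the box, so
that its numerator is $D_1(2m-\slashed l)\slashed k_-(2m-\slashed l)/s$. With
$\bar p=(p_0+p_2)/2$ and $\bar D=(D_0+D_2)/2$, the scalar products are
\begin{equation}
2l\cdot\bar p=l^2-\bar D,\qquad2l\cdot k_+=D_0-D_2,\qquad
l\cdot k_-=\bar D-D_1-\tau .
\end{equation}
Terms odd in the component of $l$ normal to the scattering plane integrate to
zero. The projected sum of the two numerators, divided by $m$, is then
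\begin{equation}
2m^2(l^2+2s-4m^2)-\bar D(l^2+\tau)+\frac{2\tau}s\bar D^2
+(D_0D_2-\bar DD_1)\left[1+\frac4s\big(l\cdot\bar p-2\bar p^2\big)\right].
\end{equation}
The first term gives the integral $\int_\Box$ in eq.~\eqref{U}. In the others
we use the reflection symmetry $D_0\leftrightarrow D_2$ and
$\bar p^2=-s\beta^2/4$. Including the counterterm of the $s$-channel vertex,
they give
\begin{multline}
\int_0^1\dd x\,\lambda_0\big[1+\beta^2(2-x)\big]
-\int_0^1\dd x\,\lambda_1\left[1+\beta^2(2-x)+\frac{2\tau+2x\nu}s\right]\\
+\int_tx\left[\frac{m^2x^2+\tau(1-x\yb-x^2y)}\Delta+2\lambda\right]
+\frac{2\nu}sZ .
\label{pp2}
\end{multline}
We now add eqs.~\eqref{pp1} and~\eqref{pp2}, and use
$\int\dd x\,(2-x)(\lambda_1-\lambda_0)=\tau\phi_3$. The terms in $1/s$ sum to
\begin{equation}
\frac{2\tau}s\left[2m^2\phi_3-h-Z-\int_0^1\dd x\,\xb\lambda_1\right]=0
\end{equation}
by eq.~\eqref{h}. The remaining logarithms are
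\begin{equation}
2\int_tx\lambda+\int_0^1\dd x\,\big[x\lambda_0-(1+x)\lambda_1\big]
=m^2\int_m\frac{x^2(2-x)}\Delta
-\tau\int_t\frac{x\xb\,[1+x(2y-1)]}\Delta ,
\end{equation}
by eq.~\eqref{logs}. Collecting terms, the total is $2m^2s\phi/\tau+U$, which
contributes $2m^4s\phi+m^2\tau U$ to $X$. Adding the two helicity
configurations, and using $s(p_T^2+m^2)=\tau_1\tau_2$, gives $X$ as in
eq.~\eqref{dgg}.

Finally, the Born amplitudes of the two colour orderings are the same spinor
structure divided by $\tau_1$ and $\tau_2$ respectively. The colour sums
${\rm Tr}(T^aT^bT^bT^a)=16/3$ and ${\rm Tr}(T^aT^bT^aT^b)=-2/3$ therefore
weight the first ordering by $(8/\tau_1-1/\tau_2)/\tau_1$, and the second by
the same expression with $\tau_1\leftrightarrow\tau_2$. Normalising their sum
to unity gives $w_{1,2}$.

\end{document}
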